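# A short proof that there are super-exponentially many hyperbolic four-manifolds with k cusps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolpakov and Martelli proved that, for each $k\ge 1$, there are at least $C^{V\ln V}$ orientable hyperbolic four-manifolds with exactly $k$ cusps and volume at most $V$, for some $C>1$ and all large $V$. We give a short proof. We keep their building block and replace the rest of the argument by two observations. First, changing one sign in a gluing map can merge two cusps. Second, the number of isometric embeddings of the block's interior in a hyperbolic manifold is at most linear in the volume. The resulting bound is uniform in $k$.

## 1. Introduction

Hyperbolic manifolds without boundary are assumed connected, complete and of finite volume. Let $\rho_k(V)$ be the number of homeomorphism types of orientable hyperbolic four-manifolds with exactly $k$ cusps and volume at most $V$.

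**Theorem A** (Kolpakov–Martelli [KM]). *For every integer $k\ge1$ there are $C>1$ and $V_0>0$ such that $\rho_k(V)>C^{V\ln V}$ for all $V>V_0$.*

We prove it in a stronger form. Put $b=16\pi^2/3$.

**Theorem B.** *There is an absolute constant $A>1$ such that, for all integers $1\le k\le n$, there are at least $n!/A^n$ pairwise non-homeomorphic orientable hyperbolic four-manifolds with exactly $k$ cusps and volume $nb$.*

Taking $n=\lfloor V/b\rfloor$ and using $n!\ge(n/e)^n$ gives
$$\ln\rho_k(V)\ge (1/b-o(1))\,V\ln V .$$
So Theorem A follows, with any $C\in(1,e^{1/b})$, independently of $k$.

### Previous work

Without a condition on cusps, the growth rate $V^{\Theta(V)}$ is due to Burger, Gelander, Lubotzky and Mozes [BGLM]. The first one-cusped hyperbolic four-manifolds were those of [KM]. Smaller ones were found by Slavich [S] and Kolpakov–Slavich [KS1, KS2]. Ratcliffe and Tschantz [RT3] found examples of minimal volume by computer search. Chen and Rizzi [CR] constructed $V^{cV}$ manifolds with pairwise isometric cusps of any given type, without prescribing the number of cusps.

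To my knowledge, the original proof of Theorem A is the only one in the literature. After constructing a block from the ideal 24-cell, it has two parts.

1. **Controlling the cusps.** A one-cusped gluing is specified by pictures and verified by tracing 24 squares. Two gadgets are then inserted into other gluings, one to lower the number of cusps and one to raise it.
2. **Counting.** The gluing is reconstructed from the manifold. This uses the Epstein–Penner decomposition, a determination of the cusp shapes and a case analysis of their translation lattices. Bollobás's asymptotic enumeration of regular graphs then gives the count.

### What is new

We replace the first part by a sign-change argument (Section 3). It needs no initial one-cusped example and adds no blocks. We replace the second part by a packing argument (Section 4). It uses no canonical decomposition, no classification of cusp shapes and no enumeration of graphs. We do not recover the additional results of [KM] on cusp shapes and on reconstructing the gluing, since Theorem A does not need them.

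Section 6, which is not part of the proof, establishes a statement about 8-regular graphs that was left unproved in [KM].

Besides elementary hyperbolic geometry, the proof uses one theorem, which [KM] also uses.

**Mostow–Prasad rigidity** [M, P]. *Homeomorphic complete finite-volume hyperbolic manifolds of dimension at least three are isometric.*

The volume $4\pi^2/3$ of the regular ideal 24-cell [RT1] is used only for the numerical value of $b$.

### Credit for ideas

The construction in Section 2 is that of [KM], and we prove what we need about it. Merging cycles by exchanging the ends of two edges is classical in the theory of Euler tours; see [K]. Regluing along hypersurfaces was used to produce one-cusped examples in [KS2]. Gluings indexed by permutations appear in [RT2]. Bounding the number of repetitions, instead of excluding them, is the strategy of the lower bound in [BGLM]. The commutator argument in Section 4 is modelled on the standard proof that a lattice has discrete normaliser.

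## 2. The block and its gluings

### The 24-cell

Use the ball of radius $\sqrt2$ about the origin $o\in\mathbb R^4$ as the Klein model of $\mathbb H^4$. The regular ideal 24-cell is
$$P=\{y\in\mathbb H^4:\ |y_i|\le1 \text{ for all } i,\quad |y_1|+|y_2|+|y_3|+|y_4|\le2\}.$$
Its vertices are the 24 ideal points $\pm e_i\pm e_j$ with $i\ne j$. Its facets lie in the hyperplanes $a\cdot y=1$, where $a$ is one of 24 unit vectors. Colour a facet

- *green* if $a=\pm e_i$;
- *red* if $a=\frac12(\pm1,\pm1,\pm1,\pm1)$ with an even number of minus signs;
- *blue* if $a$ has this form with an odd number of minus signs.

These hyperplanes have Lorentzian unit normals $(\sqrt2a,1)$. The product of two distinct normals is $2a\cdot a'-1\in\{0,-1,-2,-3\}$, so two facets are either orthogonal or disjoint in $\mathbb H^4$. Two facets of the same colour have $a\cdot a'\le0$, so they are disjoint.

A *signed permutation* is a linear map $e_i\mapsto\pm e_{p(i)}$; we call $p$ its *underlying permutation*. Signed permutations are isometries of $P$ and act transitively on its vertices. Each preserves green, and either preserves or exchanges red and blue.

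The vertex $e_1+e_2$ lies on exactly six facets, given by $a=e_1$, $e_2$ and $\frac12(1,1,\pm1,\pm1)$. There are two of each colour. Hence a small horosphere at any vertex meets $P$ in a rectangular box with one pair of opposite faces of each colour.

### The block

Take four copies $P_{\alpha\beta}$ of $P$, with $\alpha,\beta\in\mathbb Z/2$. Using identity maps, glue $P_{0\beta}$ to $P_{1\beta}$ along all red facets, and $P_{\alpha0}$ to $P_{\alpha1}$ along all blue facets. Call the result $B$.

The facets through any point of $P$ are mutually orthogonal and have distinct colours. So $B$ is a connected hyperbolic manifold with totally geodesic boundary, of volume $b$. Orient it by giving $P_{\alpha\beta}$ the sign $(-1)^{\alpha+\beta}$. Its boundary consists of eight disjoint hypersurfaces $N_u$, for $u\in\{\pm e_1,\dots,\pm e_4\}$, where $N_u$ is made of the four copies of the green facet $u\cdot y=1$.

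Choose small disjoint horoballs at the vertices of $P$, all at the same distance from $o$. They cut off one end $E_v$ of $B$ for each vertex $v$. Its cross-section is a box doubled in two directions, namely $T^2\times[0,1]$. If $v=u+t$, where $u$ and $t$ are orthogonal signed basis vectors, the two boundary tori lie in $N_u$ and $N_t$.

Every signed permutation $h$ lifts to an isometry of $B$. Send $P_{\alpha\beta}$ by $h$ to $P_{\alpha\beta}$ if $h$ preserves the colours, and to $P_{\beta\alpha}$ otherwise. After composing, if necessary, with the involution $P_{\alpha\beta}\to P_{\alpha+1,\beta}$, we obtain an *orientation-reversing* isometry $\hat h$ of $B$ with
$$\hat h(N_u)=N_{hu},\qquad \hat h(E_v)=E_{hv}.$$
Fix such an $\hat h$ for each $h$.

### Patterns

Take $n$ copies $B_x$ of $B$, and write $(x,u)$ for the hypersurface $N_u$ of $B_x$. A *gluing* from $(x,u)$ to $(x',u')$ is a signed permutation $h$ with $hu=u'$. It identifies the two hypersurfaces by $\hat h$.

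A *pattern* is a set of gluings in which every $(x,u)$ occurs exactly once, as a source or as a target. Its *incidence graph* has a vertex for each block and an edge for each gluing. We require this graph to be connected. Performing the gluings gives a connected oriented manifold $M$ without boundary, with a hyperbolic metric of volume $nb$.

The *cusp graph* of the pattern has a vertex $(x,v)$ for each end $E_v$ of each block $B_x$. A gluing $h$ from $(x,u)$ to $(x',hu)$ contributes six edges, one for each signed basis vector $t\perp u$, joining
$$(x,\,u+t)\quad\text{to}\quad(x',\,hu+ht). \tag{1}$$
Each end meets two boundary hypersurfaces, so every vertex has degree two. The cusp graph is therefore a disjoint union of cycles, possibly of length one or two.

The maps $\hat h$ match the chosen cross-sections. Along each cycle, the pieces $T^2\times[0,1]$ thus close up to a closed flat three-manifold, and the corresponding ends form a cusp over it. The complement of the open cusps is compact. Hence **$M$ is complete, and its cusps correspond bijectively to the cycles of the cusp graph.**

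## 3. Merging cusps

Let $h$ be a gluing with source $(x,u)$, and let $e_j\perp u$. A *flip* changes the sign of $h(e_j)$ and leaves $h$ unchanged on the other basis vectors. It does not change the source, the target or the underlying permutation. By (1), its only effect on the cusp graph is to exchange the target endpoints of the two edges with $t=\pm e_j$.

**Lemma 1.** *Suppose that no flip lowers the number of cycles by exactly one. Then, for every $x$ and all $i\ne j$, the four vertices $(x,\pm e_i\pm e_j)$ lie on a single cycle.*

*Proof.* Consider the two edges affected by a flip. If they lay on different cycles, deleting them would leave two paths, and the two new edges would join these paths into one cycle. This is excluded, so the two edges lie on the same cycle.

Looking at both their source and their target endpoints, we see that $(x,u+t)$ and $(x,u-t)$ lie on the same cycle, for every $x$ and all orthogonal signed basis vectors $u,t$. So either sign in $(x,\pm e_i\pm e_j)$ can be changed without leaving the cycle. ∎

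In this situation, denote that cycle by $[x,ij]=[x,ji]$. By (1), a gluing from $(x,\pm e_i)$ to the block $B_{x'}$ with underlying permutation $p$ gives
$$[x,ij]=[x',p(i)p(j)]\qquad\text{for all } j\ne i. \tag{2}$$

Now index the blocks by $\mathbb Z/n$, and let $\sigma$ be any permutation of $\mathbb Z/n$. Define a pattern by the following four gluings for each $x$. Each is the unsigned map $e_i\mapsto e_{p(i)}$.

| Rule | Source | Target | $p$ |
|---|---|---|---|
| I | $(x,e_1)$ | $(x,e_2)$ | $(1\,2)$ |
| II | $(x,-e_1)$ | $(x,-e_2)$ | $(1\,2\,3\,4)$ |
| III | $(x,e_3)$ | $(x+1,e_4)$ | $(1\,2\,3\,4)$ |
| IV | $(x,-e_3)$ | $(\sigma(x),-e_4)$ | $(1\,2\,3\,4)$ |

Rule III makes the incidence graph connected.

**Proposition 2.** *For every $\sigma$ and every $1\le k\le n$, some sequence of flips turns this pattern into one with exactly $k$ cycles.*

*Proof.* Rule I gives a loop at each vertex $(x,e_1+e_2)$, so initially there are at least $n$ cycles. Perform flips that lower the number of cycles by exactly one for as long as possible. It suffices to show that only one cycle is left at the end, since the count then passes through $k$.

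At the end Lemma 1 applies, and the underlying permutations are still those of the table. By (2),
$$[x,13]\overset{\rm I}{=}[x,23]\overset{\rm II}{=}[x,12]\overset{\rm II}{=}[x,14]\overset{\rm I}{=}[x,24].$$
Call this cycle $Z_x$. Rule III gives $[x,13]=[x+1,24]$, so all the $Z_x$ coincide. It also gives $[x,34]=[x+1,14]=Z_{x+1}$. This accounts for all six pairs $ij$, so there is only one cycle. ∎

## 4. The block has few embeddings

Let $U$ be the interior of $B$. An *embedding* of $U$ means an injective local isometry. We will use the fact that two local isometries defined on a connected manifold coincide if they agree on a nonempty open set.

**Lemma 3.** *There is a constant $c$ such that every hyperbolic four-manifold $M$ admits at most $c\operatorname{vol}(M)$ embeddings $U\to M$.*

*Proof.* Let $G=\operatorname{Isom}(\mathbb H^4)$. Let $S\subset G$ be the finite set of products $rr'$, where $r$ and $r'$ are reflections in red facets of $P$.

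**Step 1: only the identity commutes with all of $S$.** At each vertex $v$ of $P$, the two red facets are parallel. The product of their reflections is a parabolic whose only fixed point at infinity is $v$. An isometry commuting with $S$ therefore fixes every vertex. It then fixes $o$, the common point of the geodesics from $v$ to $-v$, so it is linear in the Klein model. Since the vertices span $\mathbb R^4$, it is the identity.

**Step 2: lifts of an embedding.** Write $M=\Gamma\backslash\mathbb H^4$, with projection $\pi$. Identify the interior $Q$ of $P$ with the interior of $P_{00}$, a subset of $U$. A *lift* of an embedding $f\colon U\to M$ is an element $g\in G$ with $f=\pi g$ on $Q$. Since $Q$ is simply connected, lifts exist and form a coset $\Gamma g$. Any lift determines $f$.

For a lift $g$, let $\Gamma_g=g^{-1}\Gamma g$ be the deck group of the covering $\pi g\colon\mathbb H^4\to M$. It has two properties.

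(a) *If $\gamma\in\Gamma_g$ and $\gamma o\in Q$, then $\gamma=1$.* Indeed, $f(\gamma o)=f(o)$. Since $f$ is injective, $\gamma o=o$, and deck groups act freely.

(b) *$S\subset\Gamma_g$.* Let $r$ be the reflection in a red facet. Continue the equality $f=\pi g$ from $P_{00}$ across this facet. We find that $f$ sends the copy in $P_{10}$ of a point $y\in Q$ to $\pi gr(y)$. This holds for every red facet, so $\pi gr=\pi gr'$ for any two red reflections. Thus $rr'\in\Gamma_g$.

**Step 3: packing.** By continuity, there is a relatively compact open neighbourhood $D$ of $1$ in $G$ such that
$$s^{-1}wsw^{-1}(o)\in Q\qquad\text{for all } s\in S \text{ and } w\in DD^{-1}. \tag{3}$$
It does not depend on $M$. Choose a lift $g_f$ of each embedding $f$. We claim that the map
$$(f,d)\longmapsto \Gamma g_f\,d\in\Gamma\backslash G,\qquad d\in D,$$
is injective.

Suppose that $\Gamma g_fd=\Gamma g_{f'}d'$. Put $g=g_f$ and $w=d(d')^{-1}$, so that $gw$ is a lift of $f'$. By (b), $S$ lies both in $\Gamma_g$ and in $\Gamma_{gw}=w^{-1}\Gamma_gw$. Hence $s^{-1}wsw^{-1}\in\Gamma_g$ for every $s\in S$. By (3) and (a), these commutators are trivial. Step 1 gives $w=1$, so $d=d'$ and $f=f'$. This proves the claim.

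Identify $G$ with the orthonormal frame bundle of $\mathbb H^4$. Normalise its left Haar measure $\mu$ so that the frames over a region have measure equal to the volume of that region. Then $\Gamma\backslash G$ has measure $\operatorname{vol}(M)$. By the claim, it contains pairwise disjoint sets of measure $\mu(D)>0$, one for each embedding. Take $c=1/\mu(D)$. ∎

## 5. Proof of Theorem B

Fix $1\le k\le n$. For each of the $n!$ permutations $\sigma$, choose a pattern given by Proposition 2. It defines an orientable hyperbolic four-manifold $M_\sigma$ with exactly $k$ cusps and volume $nb$. We bound the number of $\sigma$ for which $M_\sigma$ is homeomorphic to a given member $M$ of this family.

For each such $\sigma$, choose an isometry $M_\sigma\to M$, using Mostow–Prasad rigidity. The blocks of $M_\sigma$ then give $n$ distinct embeddings $f_x\colon U\to M$, for $x\in\mathbb Z/n$. Each has a unique continuous extension to $B$.

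The unordered set $\{f_x\}$, together with its distinguished element $f_0$, determines $\sigma$:

- By rule III, $f_{x+1}$ is the unique member $f$ of the set with $f(N_{e_4})=f_x(N_{e_3})$. Starting from $f_0$, this recovers all the labels.
- By rule IV, $f_{\sigma(x)}$ is the unique member $f$ with $f(N_{-e_4})=f_x(N_{-e_3})$. This recovers $\sigma$.

By Lemma 3 there are at most $cbn$ embeddings $U\to M$. So there are at most $2^{cbn}$ choices for the set, and then $n$ choices for $f_0$. Each homeomorphism type therefore arises from at most $n2^{cbn}\le A^n$ permutations, where $A=2^{cb+1}$. Hence the $M_\sigma$ have at least $n!/A^n$ homeomorphism types. This proves Theorem B, and with it Theorem A. ∎

## 6. A complement: every 8-regular graph occurs

A pattern is the same data as a *cubulation* in the sense of [KM]. The vectors $u$ and $v$ are the centres of the facets and of the squares of $[-1,1]^4$, and the cycles of the cusp graph are the cycles of squares.

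In treating the case $k=1$, Kolpakov and Martelli remark that they were unable to prove that every 8-regular graph is the incidence graph of a cubulation with a single cycle of squares. Connectedness is clearly necessary. A second exchange of edges shows that it is sufficient.

**Proposition 4.** *Every finite connected 8-regular graph, with loops and multiple edges allowed, is the incidence graph of a pattern whose cusp graph is a single cycle.*

*Proof.* Patterns with the given incidence graph exist: label the eight half-edges at each vertex by the vectors $\pm e_i$, and choose any gluing for each edge.

To such a pattern associate an auxiliary graph $Y$ with vertices $(x,\{i,j\})$, where $i\ne j$. A gluing from $(x,\pm e_i)$ to $B_{x'}$ with underlying permutation $p$ contributes three edges, joining $(x,\{i,j\})$ to $(x',\{p(i),p(j)\})$ for $j\ne i$. Every vertex of $Y$ has degree four. Since all degrees are even, $Y$ has no bridge.

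Choose the pattern so that $Y$ has as few components as possible. Suppose that two edges of one gluing $h$, with indices $j$ and $l$, lie in different components. Precomposing $h$ with the transposition $(j\,l)$ exchanges their target endpoints. Deleting the two old edges disconnects neither component, and the two new edges join the components together. This contradicts minimality.

So the three edges of each gluing lie in one component. It follows that $(x,\{i,j\})$ and $(x,\{i,l\})$ always lie in the same component, and hence so do all six vertices belonging to one block. Since the incidence graph is connected, $Y$ is connected.

Flips do not change $Y$. Perform flips that lower the number of cycles by one until Lemma 1 applies. By (2), the cycle $[x,ij]$ is then constant along the edges of $Y$. So there is only one cycle. ∎
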